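\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{xspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\ensuremath{\mathsf{LP}}\xspace}
\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}\xspace}
\newcommand{\WTAP}{\ensuremath{\mathsf{WTAP}}\xspace}
\DeclareMathOperator{\lca}{lca}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A $(\frac32+\eps)$-Approximation Algorithm for Bounded-Cost\\
Tree Augmentation via a Set Cover \LP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted tree augmentation problem (\WTAP), a tree has to be made
$2$-edge-connected by buying a cheapest subset of given extra edges, called
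\emph{links}. Fiorini, Gro\ss, K\"onemann and Sanit\`a (arXiv '17) proved that
\WTAP has an \LP-based $(\frac32+\eps)$-approximation when all link costs lie
in $[1,M]$ for a constant $M$.

We give a short, elementary proof of their theorem. Split the tree path of each
link at its highest node into at most two \emph{arms}, and consider the set
cover \LP whose elements are the arms and whose sets are groups of $O(M/\eps)$
links. Cutting an optimal solution into connected pieces shows that this \LP
has value at most $(1+\eps)\OPT$. An averaging argument rounds it
deterministically within a factor of $1+\frac12$. The only outside result
needed is that linear programs can be solved in polynomial time.
\end{abstract}

\section{Introduction}

Tree augmentation is among the most basic questions in network design: which
links should be added to a tree so that it survives the failure of any one
edge? For general trees and weighted links, the factor $2$ of Frederickson and
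J\'aJ\'a~\cite{FJ81} stood until Adjiashvili~\cite{A17} improved it for costs
in a fixed range $[1,M]$. Soon afterwards, Fiorini, Gro\ss, K\"onemann and
Sanit\`a~\cite{FGKS17} reached $\frac32+\eps$ in the same setting.

Both papers start from the \emph{cut \LP}, which requires each tree edge to be
covered by links of total value at least one. Fiorini et al.\ add bundle
constraints and $\{0,\frac12\}$-Chv\'atal-Gomory cuts. They contract heavily
covered edges, split the fractional solution into independent parts, and round
each part in two different ways. One way uses an exact algorithm for trees with
few leaves, and the other an integrality theorem for binet matrices that rests
on matching theory.

\paragraph*{Our results.}
We strengthen the cut \LP in another way, which makes all of these steps
unnecessary. Root the tree. The \emph{arms} of a link are the (at most two)
paths that lead from its ends up to their least common ancestor. Our
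\emph{block \LP} buys small sets of links, called blocks, and a block counts
towards an arm only if it covers the whole arm. Three facts make up the proof.

\begin{itemize}
\item The block \LP has polynomial size, so it can be written down and solved
directly.
\item Each of its solutions can be rounded at a loss of $\frac32$, because a
link has at most two arms.
\item Its value is at most $(1+\eps)\OPT$.
\end{itemize}

The last fact comes from the following decomposition. It treats the arms of all
links of the instance at once, including the links outside the given solution.

\begin{restatable}{theorem}{Decomposition}\label{thm:decomposition}
Let $S$ be a feasible solution of a rooted \WTAP instance with costs in
$[1,M]$, and let $k\ge1$ be an integer. There are sets $C_0,\dots,C_m$ of at
most $2k+1$ links each such that every arm of the instance is covered by a
single $C_i$, and
\[
  \sum_{i=0}^m c(C_i)\le\Big(1+\frac{2M}{k}\Big)\,c(S).
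\]
\end{restatable}

Combined with the rounding, this gives the main theorem of~\cite{FGKS17}.

\begin{restatable}{theorem}{Main}\label{thm:main}
Fix $\eps>0$ and $M\ge1$. On instances with link costs in $[1,M]$, \WTAP can be
approximated within a factor of $\frac32+\eps$ by a deterministic, \LP-based,
polynomial time algorithm.
\end{restatable}

The algorithm solves one \LP and outputs only links from the support of its
solution. As in~\cite{FGKS17}, the guarantee can also be obtained relative to
an \LP lower bound on \OPT; we show this at the end of
Section~\ref{sec:rounding}.

\paragraph*{Related work.}
Nutov~\cite{N17} streamlined the splitting step of~\cite{A17,FGKS17}, and his
running time depends on $M$ more mildly than ours. To reach $\frac32+\eps$ he
still relies on the Chv\'atal-Gomory cuts. Factors below $\frac32$ for bounded
costs were later built on the same framework~\cite{GKZ18,CTZ21}. For arbitrary
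costs, which we do not treat, Traub and Zenklusen obtained $1+\ln2+\eps$ by a
relative greedy algorithm~\cite{TZ21} and $\frac32+\eps$ by local
search~\cite{TZ22}. Cohen-Addad, Drygala, Klein and Svensson~\cite{CDKS26}
obtained a factor below $1.49$ from an \LP over locally consistent
distributions. Alimi, Byrka and M\"omke~\cite{ABM26}, who also use the word
``arm'', bounded the integrality gap of the cut \LP by $1.86$.

The closest work is~\cite{TZ22}, and we take two ideas from it. The first,
which goes back to Cohen and Nutov~\cite{CN13}, is to count an upward path as
covered only when a single component covers all of it. The second is a
potential that weights a link by $1$ or $\frac32$, according to whether one or
two such paths depend on it. The proof in~\cite{TZ22} maintains disjoint
witness paths and shortens them after every step. It invokes the decomposition
theorem of~\cite{TZ21}, which partitions an optimal solution into thin
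components tailored to the current witness paths, and it finds components by
dynamic programming. We need none of these tools. Traub and Zenklusen point out
that \LP rounding in the style of Steiner tree algorithms would require a
stronger decomposition than theirs. Our main observation is that such a
decomposition exists for bounded costs, and that any splitting into connected
pieces of the right size provides it.

That style of rounding, with components sampled from an \LP and harmonic numbers
in the analysis, is due to Byrka, Grandoni, Rothvo\ss{} and
Sanit\`a~\cite{BGRS13}. Goemans, Olver, Rothvo\ss{} and Zenklusen~\cite{GORZ12}
made it deterministic with a potential function, and a recent Steiner tree
algorithm processes the groups of a single \LP solution in random
order~\cite{ST26}. Theorem~\ref{thm:decomposition} is our counterpart of the
Borchers--Du theorem~\cite{BD97} on small Steiner components. Connected groups
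of links were used for augmentation problems in~\cite{BGJ20,AHS21}, through
reductions to Steiner tree. Finally, paying $O(M)$ for each large piece is
Adjiashvili's idea~\cite{A17}, and the link that reaches highest above a node
is a standard tool for unit costs, see for example~\cite{KN16}.

\section{Preliminaries}

Let $G=(V,E)$ be a tree. For a link $\ell=uv$ between distinct nodes, $P_\ell$
denotes the $u$--$v$ path in $G$. A set of links \emph{covers} an edge if the
edge lies on the path of one of them, and it covers a path if it covers every
edge of that path. A tree edge is a bridge of $(V,E\cup S)$ exactly when $S$
does not cover it. So the problem reads as follows.

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textsf{Weighted Tree Augmentation (\WTAP) with bounded costs}\\[1mm]
\begin{tabular}{lp{0.76\textwidth}}
\emph{Input}: & A tree $G=(V,E)$, a set $L$ of links, and a rational cost
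$c_\ell\in[1,M]$ for each $\ell\in L$.\\
\emph{Output}: & A set $S\subseteq L$ that covers every edge of $G$ and
minimizes $c(S):=\sum_{\ell\in S}c_\ell$.
\end{tabular}}}
\end{center}

We assume that $E\neq\emptyset$ and that $L$ itself is feasible, and we write
\OPT for the optimal cost. The node and edge sets of a graph $H$ are $V[H]$ and
$E[H]$.

\paragraph*{Arms.}
Fix any root $r\in V$, and let $\lca(\ell)$ be the node of $P_\ell$ closest to
$r$. This node divides $P_\ell$ into two paths. Those that contain at least one
edge are the \emph{arms} of $\ell$. Thus every link has one or two arms, and
each arm climbs from its \emph{lower end} to $\lca(\ell)$. Let $\mathcal A$ be
the set of arms of all links in $L$. Since $L$ is feasible, every edge lies on
an arm, which gives the following.

\begin{observation}\label{obs:arms}
A set $S\subseteq L$ is feasible exactly when it covers all arms in
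$\mathcal A$.
\end{observation}

\section{The Block \LP}

Let $k\ge1$ be an integer. A \emph{block} is any set of at most $2k+1$ links,
and $\mathcal C$ is the family of all blocks. The \emph{block \LP} is
\begin{alignat}{2}
 \min\quad & \sum_{C\in\mathcal C}c(C)\,z_C \notag\\
 \text{s.t.}\quad & \sum_{C\in\mathcal C:\ C\text{ covers }A} z_C\ge1
   &\qquad&\text{for all }A\in\mathcal A,\label{eq:arm}\\
 & z_C\ge0 &&\text{for all }C\in\mathcal C.\notag
\end{alignat}
It has at most $(|L|+1)^{2k+1}$ variables and at most $2|L|$ covering
constraints. A solution $z$ uses the link $\ell$ to the extent
\begin{equation}\label{eq:x}
  x_\ell:=\sum_{C\in\mathcal C:\ \ell\in C}z_C,
  \qquad\text{and}\qquad
  \sum_{\ell\in L}c_\ell x_\ell=\sum_{C\in\mathcal C}c(C)\,z_C .
\end{equation}

The constraints~\eqref{eq:arm} may look too demanding, as an optimal solution
can need many links to cover one long arm. The next lemma shows that a single
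extra link repairs this.

\begin{lemma}\label{lem:extend}
Let $D\subseteq L$ be a nonempty set of links such that the union $T$ of their
paths is connected. By adding at most one link to $D$, we obtain a set that
covers every arm whose lower end is a node of $T$. If $r\in V[T]$, no link has
to be added.
\end{lemma}

\begin{proof}
Let $t$ be the node of $T$ closest to $r$. An arm that starts in $T$ stays in
$T$ until it ends or reaches $t$, and $D$ covers this part of it. If $t=r$, we
are done. Otherwise, among all links of $L$ that cover the edge from $t$ to its
parent, choose $q$ with $\lca(q)$ closest to $r$. Then $q$ covers the path from
$t$ up to $\lca(q)$. An arm that continues above $t$ belongs to one of the
candidates for $q$, so it ends no higher than $\lca(q)$. Hence $D\cup\{q\}$
covers it.
\end{proof}

\section{Decomposition of Integral Solutions}\label{sec:decomposition}

In view of Lemma~\ref{lem:extend}, it is enough to cut a solution into connected
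pieces that are small, yet large enough to pay for the extra links. We use a
folklore way of splitting a tree.

\begin{lemma}\label{lem:split}
Every tree $H$ with root $\rho$ is a union of edge-disjoint subtrees
$H_0,\dots,H_m$, each with fewer than $2k$ edges, such that $H_0$ contains
$\rho$ and each of $H_1,\dots,H_m$ has at least $k$ edges.
\end{lemma}

\begin{proof}
If $H$ has fewer than $k$ edges, take $H_0=H$. Otherwise, let $v$ be a deepest
node with at least $k$ edges below it. A branch at $v$, meaning the edge to a
child together with everything below that child, has at most $k$ edges. Collect
branches at $v$ until they have at least $k$ edges in total. They form a subtree
with fewer than $2k$ edges. Remove this subtree, except for $v$, and apply
induction to the remaining tree.
\end{proof}

\Decomposition*

\begin{proof}
Call two links of $S$ adjacent if their paths share a node. This graph on $S$ is
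connected, because the union of the paths is $G$. Take any spanning tree $H$ of
it, rooted at a link $\rho$ whose path contains $r$, and split $H$ into
$H_0,\dots,H_m$ by Lemma~\ref{lem:split}. As every link costs at least $1$,
\[
  km\le|E[H]|\le|S|\le c(S).
\]

Each $V[H_i]$ is a set of at most $2k$ links, and the union $T_i$ of their paths
is connected. Let $C_i$ be the set obtained from $V[H_i]$ by
Lemma~\ref{lem:extend}. Then $|C_i|\le2k+1$, and $C_0=V[H_0]$ because $T_0$
contains $r$. The lower end of any arm lies in some $T_i$, and that arm is
covered by $C_i$.

The sets $V[H_i]$ have total size $\sum_{i=0}^m(|E[H_i]|+1)=|S|+m$, so together
they consist of the links of $S$ and $m$ repetitions. Lemma~\ref{lem:extend}
added at most $m$ more links. Therefore
\[
  \sum_{i=0}^m c(C_i)\le c(S)+2mM\le\Big(1+\frac{2M}{k}\Big)\,c(S).\qedhere
\]
\end{proof}

\section{Rounding the Solution}\label{sec:rounding}

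The rounding picks one block after another and buys only those of its links
that still have an uncovered arm. To see where $\frac32$ comes from, imagine
that each block $C$ arrives at random at rate $z_C$. By~\eqref{eq:arm}, every
arm gets covered at rate at least $1$. If the two arms of a link $\ell$ were
covered independently at rate $1$, this would take expected time $\frac12+1$,
and during this time $\ell$ arrives at rate $x_\ell$. The proof below is
deterministic and needs no independence.

\begin{lemma}\label{lem:round}
Given a feasible solution $z$ of the block \LP, we can find, in time polynomial
in the size of the instance and of $z$, a feasible set $S\subseteq L$ with
\[
  c(S)\le\frac32\sum_{C\in\mathcal C}c(C)\,z_C .
\]
\end{lemma}

\begin{proof}
For $S\subseteq L$, let $a_\ell(S)\in\{0,1,2\}$ be the number of arms of $\ell$
that $S$ does not cover. With $x$ as in~\eqref{eq:x}, define
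\[
  \Phi(S):=c(S)+\sum_{\ell\in L}c_\ell x_\ell\,h\big(a_\ell(S)\big),
  \qquad\text{where } h(0)=0,\quad h(1)=1,\quad h(2)=\tfrac32 .
\]
We start with $S=\emptyset$ and show that, as long as $S$ is infeasible, it can
be enlarged without increasing $\Phi$. After at most $|L|$ steps, $S$ is then
feasible and
$c(S)\le\Phi(S)\le\Phi(\emptyset)\le\frac32\sum_\ell c_\ell x_\ell$, which is
the claim by~\eqref{eq:x}.

So let $S$ be infeasible, and call $\ell$ \emph{active} if $a_\ell(S)>0$. For a
block $C$, let $S_C$ consist of $S$ and the active links of $C$. The paths of
inactive links are covered by $S$ already, so $S_C$ covers every arm that $C$
covers. No active link lies in $S$, and hence
\begin{equation}\label{eq:pay}
  \sum_{C\in\mathcal C}z_C\big(c(S_C)-c(S)\big)
  =\sum_{\ell\text{ active}}c_\ell x_\ell .
\end{equation}
Now fix an active link $\ell$ and put $a:=a_\ell(S)\in\{1,2\}$. The values of
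$h$ satisfy $h(a)-h(b)\ge(a-b)/a$ for $b\in\{0,\dots,a\}$. By~\eqref{eq:arm},
each of the $a$ uncovered arms of $\ell$ is covered by blocks of total value at
least $1$. Thus
\begin{equation}\label{eq:gain}
  \sum_{C\in\mathcal C}z_C\Big(h(a)-h\big(a_\ell(S_C)\big)\Big)
  \ge\frac1a\sum_{C\in\mathcal C}z_C\big(a-a_\ell(S_C)\big)\ge1 .
\end{equation}
Multiply~\eqref{eq:gain} by $c_\ell x_\ell$, sum over the active links, and
subtract the result from~\eqref{eq:pay}. Since inactive links stay inactive,
this yields
\[
  \sum_{C\in\mathcal C}z_C\big(\Phi(S_C)-\Phi(S)\big)\le0 .
\]
Blocks with $S_C=S$ contribute zero to this sum. By Observation~\ref{obs:arms}
some arm is uncovered, so by~\eqref{eq:arm} there are blocks with $z_C>0$ and
$S_C\ne S$. One of these must satisfy $\Phi(S_C)\le\Phi(S)$. We find it by
trying all blocks in the support of $z$, and replace $S$ by $S_C$.
\end{proof}

\Main*

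\begin{proof}
Set $k:=\lceil3M/\eps\rceil$, compute an optimal solution $z$ of the block \LP,
and round it by Lemma~\ref{lem:round}. On an input of size $N$, this takes time
$N^{O(k)}$. Applied to an optimal \WTAP solution,
Theorem~\ref{thm:decomposition} provides blocks $C_0,\dots,C_m$. Giving value
$1$ to these blocks and $0$ to all others satisfies~\eqref{eq:arm}, so $z$ costs
at most $(1+2M/k)\OPT$. The output $S$ therefore satisfies
\[
  c(S)\le\frac32\Big(1+\frac{2M}{k}\Big)\OPT
      \le\Big(\frac32+\eps\Big)\OPT.\qedhere
\]
\end{proof}

\paragraph*{A lower bound on \OPT.}
The value of the block \LP may slightly exceed \OPT. If a relaxation in the
strict sense is wanted, it suffices not to charge for the extra links. Use one
variable $z_{D,C}$ for each block $C$ and each subset $D\subseteq C$ with
$|C\setminus D|\le2|D|/k$. This variable counts in~\eqref{eq:arm} for the arms
covered by $C$, but it costs only $c(D)$.

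In the proof of Theorem~\ref{thm:decomposition}, put $D_0:=V[H_0]$, and for
$i\ge1$ let $D_i$ be $V[H_i]$ without its node closest to $\rho$. These sets
partition $S$, since each link other than $\rho$ goes to the subtree that
contains its parent edge in $H$. We have $C_0=D_0$, while $|D_i|\ge k$ and
$|C_i\setminus D_i|\le2$ for $i\ge1$. So every feasible $S$ gives an integral
solution of cost exactly $c(S)$, and the modified \LP is a relaxation of \WTAP
of polynomial size.

Conversely, every admissible pair satisfies $c(C)\le(1+2M/k)\,c(D)$. Applying
Lemma~\ref{lem:round} to $z_C:=\sum_D z_{D,C}$ thus rounds any solution of this
relaxation within a factor of $\frac32(1+2M/k)\le\frac32+\eps$. In particular,
its integrality gap for costs in $[1,M]$ is at most $\frac32+\eps$.

\end{document}
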